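\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}

\title[Log-integrability with locally dependent signs]
{Log-integrability of Fourier series \\ with locally dependent random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

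\begin{document}

\begin{abstract}
We show that the distributional inequality of Nazarov, Nishry and Sodin does not need
independent signs. If the signs are pairwise independent and each is a function of at most
$d$ coin tosses, it holds with the power $d+1$ of the logarithm, and this power is optimal.
For every Rademacher chaos of bounded order we find the exact order of the exponent.
Without locality the inequality fails, even for pairwise independent signs that obey
Khinchin's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1, \xi_2, \ldots$ be independent Rademacher random variables, which we call
\emph{coins}. A random variable is \emph{$d$-local} if it is a function of at most $d$ coins.
This paper is about Fourier series
\begin{equation}\label{eq:f}
f(\theta) = \sum_{k} a_k X_k e^{2\pi {\rm i} k\theta}, \qquad \sum_k |a_k|^2<\infty,
\end{equation}
with $d$-local signs $X_k=\pm1$, indexed by a set of integers, and about Taylor series
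$F(z)=\sum_{k\ge0}\zeta_k z^k$ with $d$-local complex coefficients. One coin may be shared by
infinitely many coefficients. The main example is a \emph{Rademacher chaos of order $d$},
in which the $X_k$ are distinct products of at most $d$ coins. A random multiplicative function,
restricted to the square-free integers with at most $d$ prime factors, is of this kind. The
moving-window signs $X_k=\varphi(\xi_k,\ldots,\xi_{k+d-1})$ are another example.

\subsection{Some motivation}
Jensen's formula reduces the counting of zeroes of $F$ to estimates for the mean of $\log|F|$ over
a circle. The difficult estimate is the lower one. A series with random signs may vanish at a given
point with positive probability, so one has to average over the point as well.

Let $(\Omega,\cP)$ be the probability space, let $m$ be the Lebesgue measure on
$\bT=\mathbb R/\bZ$, and put $Q=\Omega\times\bT$, $\mu=\cP\times m$. For independent symmetric
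signs, Nazarov, Nishry and Sodin~\cite{NNS} proved that
\begin{equation}\label{eq:NNS}
\int_Q|f|^2\dd\mu\le e^{C\log^6(2/\mu(E))}\int_E|f|^2\dd\mu
\end{equation}
for all sets $E\subset Q$ of positive measure. They also showed that the power cannot be less than $2$.

Their proof starts from an observation that goes back to Zygmund: the bound
$\int_E|f|^2\dd\mu\ge\frac12\mu(E)\|f\|_2^2$ holds on a subspace of finite codimension. This
breaks down already for a chaos of order two. All series in the infinite-dimensional space
\[
f=\bigl(\xi_1+\xi_2e^{2\pi{\rm i}\theta}\bigr)\sum_{j\ge3}c_j\xi_je^{4\pi{\rm i}j\theta}
\]
satisfy $\int_E|f|^2\dd\mu\le C\delta^2\mu(E)\|f\|_2^2$ for $E=\{\xi_1\ne\xi_2\}\times[0,\delta]$.

Zeroes of Taylor series with dependent multipliers were studied in~\cite{BNS, BBS} when the moduli
of the coefficients behave regularly. Small-ball estimates for the supremum of a trigonometric
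polynomial with finitely dependent coefficients were obtained in~\cite{ANP}. We know of no earlier
inequality like~\eqref{eq:NNS} for a chaos of order $d\ge2$ with arbitrary coefficients.

\subsection{Logarithmic integrability for local signs}
We measure the dependence by the number of signs about which $n$ coins carry information:
\begin{equation}\label{eq:Psi}
\Psi(n)=\sup_{|T|\le n}\#\bigl\{k\colon \cE(X_k\mid \xi_j,\ j\in T)\not\equiv0\bigr\},
\qquad n\ge 0 .
\end{equation}
Unless stated otherwise, the positive constants $C, c$ depend only on $d$.

\begin{theorem}\label{thm:main}
Let the signs $X_k$ be $d$-local. For every series~\eqref{eq:f} and every set $E\subset Q$ of
positive measure,
\[
\int_Q|f|^2\dd\mu\le e^{CL\Psi(L)}\int_E|f|^2\dd\mu,\qquad L=d+\log\frac1{\mu(E)}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let the signs $X_k$ be $d$-local, and let $\cE X_kX_\ell=0$ for $k\ne\ell$. Then
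\[
\int_Q|f|^2\dd\mu\le e^{C\log^{d+1}(2/\mu(E))}\int_E|f|^2\dd\mu,
\]
and, for $\|f\|_2=1$ and $p\ge1$,
\[
\int_Q\bigl|\log|f|\bigr|^p\dd\mu\le(Cp)^{(d+1)p}.
\]
If, instead of being orthogonal, the $d$-local signs obey Khinchin's inequality
\begin{equation}\label{eq:Kh}
\Bigl(\cE\Bigl|\sum_k c_kX_k\Bigr|^p\Bigr)^{1/p}\le K\sqrt p\,\Bigl(\sum_k|c_k|^2\Bigr)^{1/2},
\qquad p\ge2,
\end{equation}
then both bounds hold with $2$ in place of $d+1$, and with $C$ depending also on $K$.
\end{corollary}

Independent signs are the case $d=1$, where~\eqref{eq:NNS} holds with the power $2$. The main
content of the theorem lies in the case $d\ge2$. There, too, it cannot be improved.

Let $\cH$ be a non-empty family of subsets of $\bN$ with at most $d$ elements each. Labelling the
products $\prod_{j\in S}\xi_j$, $S\in\cH$, by distinct integers, we get a chaos with
\[
\Psi(n)=\max_{|T|\le n}\#\{S\in\cH\colon S\subset T\}.
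\]
The growth exponent of this function is the combinatorial dimension of $\cH$ in the sense of
Blei~\cite{Blei}. Denote by $D_\cH(\gamma)$ the least $D$ such that
$\|f\|_2^2\le D\int_E|f|^2\dd\mu$ for all labellings, all $f$, and all $E$ with $\mu(E)\ge\gamma$.

\begin{theorem}\label{thm:sharp}
For every such family $\cH$ and all $L\ge5d$,
\[
cL\Psi(L)\le\log D_\cH(e^{-L})\le CL\Psi(L).
\]
In particular, the power $d+1$ in Corollary~\ref{cor:main} is the best possible for every $d$.
\end{theorem}

One might hope that the two hypotheses of Corollary~\ref{cor:main} together make locality
unnecessary. They do not.

\begin{theorem}\label{thm:nonlocal}
There are pairwise independent symmetric signs $X_k$ that obey~\eqref{eq:Kh}, and series $f_n$ of
the form~\eqref{eq:f} with $\|f_n\|_2=1$, such that
$\mu\{|f_n|\le e^{-n}\}\ge cn^{-2}$ for all large $n$. Thus~\eqref{eq:NNS} fails for these signs
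with any power of the logarithm.
\end{theorem}

We prove Theorem~\ref{thm:main} by induction on the number of coins on which a coefficient
depends. The induction ends with Nazarov's Tur\'an-type lemma~\cite{Nazarov}. Nguyen and
Vu~\cite{NV} combined Tur\'an's lemma with anti-concentration bounds for independent coefficients,
and~\cite{ANP} uses it after lowering the degree. From the polynomial Littlewood--Offord
theory~\cite{RV, MNV} we take two ideas: the alternative between many disjoint monomials and a small
set of variables that meets them all, and the use of the sensitivity of polynomial threshold
functions. That theory works at a fixed $\theta$, where the best general bound is only $r^{-1/2}$
for $r$ disjoint monomials~\cite{Grebennikov}. We need exponentially small probabilities, and they
come from the averaging over $\theta$. The choice of maximal heavy sets in
Section~\ref{ss:heavy} is modelled on the proofs of sunflower lemmas~\cite{ER, ALWZ}.

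\subsection{The range of random Taylor series in the unit disk}
Nazarov, Nishry and Sodin answered a question of Kahane~\cite{Kahane} on the range of Taylor series
with independent symmetric coefficients. Their theorem extends to local coefficients. For complex
random variables $\zeta_k$ we again define $\Psi$ by~\eqref{eq:Psi}.

\begin{theorem}\label{thm:range}
Let the $\zeta_k$ be $d$-local, with $\Psi(d)<\infty$. (This holds, for instance, if
$\cE\zeta_k\bar\zeta_\ell=0$ for $k\ne\ell$.) Suppose that, almost surely,
$F(z)=\sum_{k\ge0}\zeta_kz^k$ converges in the unit disk and $\sum_k|\zeta_k|^2=\infty$.
Then, almost surely,
\[
\sum_{w\colon F(w)=b}(1-|w|)=\infty\qquad\text{for all } b\in\bC,
\]
where the roots are counted with multiplicity.
\end{theorem}

\bigskip
\centerline{* \quad * \quad *}
\medskip

Our constants grow quickly with $d$, and for $d\ge2$ we have not found the best coefficient in front
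of $\log^{d+1}$. The following question also remains open.

\begin{question}
Does~\eqref{eq:NNS} hold, with some power of the logarithm, whenever the signs are distinct products
of coins, of unbounded length, that obey~\eqref{eq:Kh}?
\end{question}

\section{Proof of the distributional inequality}

\subsection{List of notation}\mbox{}

\smallskip
$\Omega=\{\pm1\}^{\bN}$, and $e(\theta)=e^{2\pi{\rm i}\theta}$.

\smallskip
$\xi_T=(\xi_j)_{j\in T}$. For $x\in\{\pm1\}^T$, the \emph{restriction} $g^x$ is obtained from $g$
by setting $\xi_T=x$. We regard it as a function on $\Omega$ or $Q$ that does not depend on $\xi_T$.

\smallskip
$\partial_jg=g|_{\xi_j=1}-g|_{\xi_j=-1}$.

\smallskip
$\widehat\zeta(U)=\cE\bigl(\zeta\prod_{j\in U}\xi_j\bigr)$. Thus
$\cE(\zeta\mid\xi_T)\not\equiv0$ if and only if $\widehat\zeta(U)\ne0$ for some $U\subset T$.

\smallskip
For a series $f=\sum_k\zeta_k(\omega)e(k\theta)$, we denote by $S_k$ the smallest set of coins on
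which $\zeta_k$ depends, and by $\Psi_f$ the function~\eqref{eq:Psi} of its coefficients. We put
\[
\sigma_f(\omega)^2=\sum_k|\zeta_k(\omega)|^2,\qquad
\sigma_f^*(\omega)^2=\sum_{k\ne0}|\zeta_k(\omega)|^2 .
\]

A series has \emph{order $s$} if $|S_k|\le s$ for all $k$. It is \emph{finite} if only finitely many
of its coefficients are non-zero.

\smallskip
A \emph{random constant} is a measurable function $b\colon\Omega\to\bC$. It need not be local.

\subsection{The result}
We prove more than Theorem~\ref{thm:main}. The coefficients may be arbitrary local random variables,
the variable $\theta$ may be confined to a small set, and any random constant may be subtracted.

\begin{theorem}\label{thm:general}
Let $f$ be a non-zero series of order $d$ with $\sigma_f<\infty$ almost surely, and let $b$ be a
random constant. Let $\Theta\subset\bT$ have measure $\delta>0$, let $N\ge d$, and put
$\e=(\delta e^{-N})^{C\Psi_f(N)}$. Then
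\begin{align}
\mu\bigl\{(\omega,\theta)\in\Omega\times\Theta\colon |f|<\e\sigma_f\bigr\}&\le\delta e^{-N},
\label{eq:gen1}\\
\mu\bigl\{(\omega,\theta)\in\Omega\times\Theta\colon |f-b|<\e\sigma^*_f\bigr\}&\le\delta e^{-N}.
\label{eq:gen2}
\end{align}
\end{theorem}

For fixed $N$ the dependence on $\delta$ is polynomial, as for a trigonometric polynomial with
$C\Psi_f(N)$ terms. Unlike the corresponding result of~\cite{NNS}, \eqref{eq:gen2} puts no
restriction on the size of $b$. The term with $k=0$ has to be left out, since $b$ can cancel it.

\begin{corollary}\label{cor:general}
Under the same assumptions on $f$ and $b$, for every $p\ge1$, the $L^p(\mu)$-norms of
$\log^+(\sigma_f/|f|)$ and $\log^+(\sigma_f^*/|f-b|)$ do not exceed $Cp\,\Psi_f(p+d)$.
Here $0/0$ is read as $1$.
\end{corollary}

\subsection{The basic tools}
We use three known inequalities.

\subsubsection{Tur\'an-type lemma \textup{\cite[Chapter~I]{Nazarov}}}\label{ss:turan}
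\emph{If $P$ is a trigonometric polynomial with $n\ge 1$ non-zero terms and $G\subset\bT$ has
positive measure, then $\max_\bT|P|\le(C/m(G))^{n-1}\sup_G|P|$ with a numerical constant $C$.}

\subsubsection{Bonami's inequality \textup{\cite[Section~9.1]{ODonnell}}}\label{ss:bonami}
\emph{A polynomial $g$ of degree at most $d$ in the coins satisfies
$\cE|g|^4\le9^d(\cE|g|^2)^2$.}

The complex case follows from the real one by the triangle inequality. Put $\kappa=9^{-d}/4$.
If $\cP\{|g|\ge\e\}\le\kappa$, then Cauchy--Schwarz gives $\cE|g|^2\le\e^2+\frac12\cE|g|^2$. Since
$\sum_j\cE|\partial_jg|^2=4\sum_U|U|\,|\widehat g(U)|^2$, we conclude that
\begin{equation}\label{eq:grad}
\cP\{|g|\ge\e\}\le\kappa\quad\Longrightarrow\quad\sum_j\cE|\partial_jg|^2\le8d\e^2 .
\end{equation}

\subsubsection{Sensitivity of threshold functions \textup{\cite{HKM, DRST}}}\label{ss:sens}
\emph{Let $P$ be a real polynomial of degree at most $r$ on $\{\pm1\}^q$, and let
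$\chi=\one_{\{P<0\}}$. Let $z$ be uniformly distributed on $\{\pm1\}^q$, and let $z^{(i)}$ be $z$
with the $i$-th coordinate reversed. Then}
\[
\sum_{i=1}^q\cP\bigl\{\chi(z)\ne\chi(z^{(i)})\bigr\}\le C_r\,q^{1-2^{-r}}.
\]
Much stronger bounds are known, but any power saving is enough for us.

\subsection{Properties of the function $\Psi$}
The first lemma describes the operation that drives the induction.

\begin{lemma}\label{lem:restr}
Let $f$ have order $s\ge1$, and let $x,x'\in\{\pm1\}^T$. Then $f^x-f^{x'}$ has order $s-1$. If $g$
is $f^x$ or $f^x-f^{x'}$, then $\Psi_g(n)\le\Psi_f(n+|T|)$.
\end{lemma}

\begin{proof}
If $S_k$ misses $T$, then $\zeta_k^x-\zeta_k^{x'}=0$. Otherwise this difference depends on at most
$s-1$ coins. If $\widehat{\zeta_k^x}(U)\ne0$, then $\widehat\zeta_k(U\cup V)\ne0$ for some
$V\subset T$. This gives the bound for $\Psi_g$.
\end{proof}

\begin{lemma}\label{lem:Psi}
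Let the $\zeta_k$ be $d$-local and not all zero. Then $\Psi(d)\ge1$, and the following hold.

\noindent{\rm(a)} $\Psi(Mn)\le(3Md)^d\,\Psi(n)$ for $n\ge d$ and $M\ge1$.

\noindent{\rm(b)} If $\cE\zeta_k\bar\zeta_\ell=0$ for $k\ne\ell$, then $\Psi(n)\le Cn^d$ for $n\ge1$.

\noindent{\rm(c)} If the $\zeta_k$ are signs that obey~\eqref{eq:Kh}, then
$\Psi(p)\le4^{d+1}K^2p$ for $p\ge2$.
\end{lemma}

\begin{proof}
To see that $\Psi(d)\ge1$, take $T=S_k$ for a non-zero $\zeta_k$.

(a) Split a set $T$ with $|T|\le Mn$ into at most $3Md$ parts of size at most $n/d$. Every
$U\subset T$ with $|U|\le d$ lies in a union of $d$ parts, and such a union has at most $n$ elements.

(b) It suffices to show that, for each $U$, at most $C$ indices $k$ have $\widehat\zeta_k(U)\ne0$.
Take a set $\cF$ of at least two such indices, and suppose that $S_k\cap S_\ell$ is the same set $R$
for all distinct $k,\ell\in\cF$. Then $U\subset R$. The functions $\cE(\zeta_k\mid\xi_R)$, $k\in\cF$,
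are non-zero and pairwise orthogonal, so $|\cF|\le2^d$. Hence, among the sets $S_k$ in question,
none is repeated more than $2^d$ times, and no $2^d+1$ of them form a sunflower. By the sunflower
lemma~\cite{ER}, their number is bounded in terms of $d$.

(c) Let $|T|\le p$, and let $\cF$ be a finite set of indices with $\cE(\zeta_k\mid\xi_T)\not\equiv0$.
The numbers $\widehat\zeta_k(U)$ are multiples of $2^{-d}$, so each of these conditional
expectations has $L^2$-norm at least $2^{-d}$. Hence there is an $x$ for which the numbers
$c_k=\cE(\zeta_k\mid\xi_T=x)$, $k\in\cF$, satisfy $\|c\|_2^2\ge4^{-d}|\cF|$. On the other hand,
H\"older's inequality gives
\[
\|c\|_2^2=\cE\Bigl(\sum_k c_k\zeta_k\Bigm|\xi_T=x\Bigr)\le2^{|T|/p}K\sqrt p\,\|c\|_2
\le 2K\sqrt p\,\|c\|_2 . \qedhere
\]
\end{proof}

\subsection{Series with many small terms}
From now on we fix $\Theta$. Let $\nu$ be the probability measure obtained by restricting
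$\delta^{-1}\mu$ to $\Omega\times\Theta$.

The next lemma says that a series is rarely small if it contains many terms spread over many coins,
provided that its differences $\partial_jg$ are rarely small. Nothing is assumed about the size of
the other terms.

\begin{lemma}\label{lem:spread}
There is a constant $C_0=C_0(d)\ge1$ with the following property. Let $g$ be a finite series of
order $d$ with coefficients $\zeta_k$, and let $0<\gamma\le\frac12$, $\beta>0$. Suppose that to each
$k$ in a non-empty set $\cF$ there correspond a number $\alpha_k>0$ and a coin $j(k)$ with
$\|\partial_{j(k)}\zeta_k\|_\infty\ge\alpha_k$. Put $W=\sum_{k\in\cF}\alpha_k^2$, and assume that,
for every $j$,
\begin{equation}\label{eq:spread}
\sum_{k\in\cF\colon j\in S_k}\alpha_k^2\le\gamma^{C_0}W,\qquad
\nu\bigl\{|\partial_jg|<\beta\sigma_{\partial_jg}\bigr\}\le\gamma^{C_0}.
\end{equation}
Then $\nu\bigl\{|g|<\beta\gamma^{C_0}\sqrt W\bigr\}\le\gamma$.
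\end{lemma}

\begin{proof}
Put $\e=\beta\gamma^{C_0}\sqrt W$ and $E=\{|g|<\e\}$, and assume that $\nu(E)>\gamma$.
Let $q=\lceil\gamma^{-C'}\rceil$, where $C'=C'(d)$ is so large that
$C_{2d}\,q^{-4^{-d}}\le\kappa\gamma/2$. Here $C_{2d}$ is the constant from~\ref{ss:sens}.

The numbers $w_j=\sum_{k\in\cF\colon j(k)=j}\alpha_k^2$ add up to $W$. If $C_0$ is large, each of
them is at most $W/(2q)$. So there are disjoint finite sets of coins $J_1,\ldots,J_q$ with
$\sum_{j\in J_i}w_j\ge W/(2q)$ for every $i$.

\smallskip\noindent\emph{Choice of a block.}
Take independent $\omega,\omega'\in\Omega$. For $z\in\{\pm1\}^q$, let $\omega^z$ coincide with
$\omega'$ on the sets $J_i$ with $z_i=-1$, and with $\omega$ elsewhere. Each $\zeta_k(\omega^z)$
depends on at most $d$ coordinates of $z$. Therefore $|g(\omega^z,\theta)|^2-\e^2$ is a real
polynomial in $z$ of degree at most $2d$. We apply~\ref{ss:sens} to it and average over
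$\omega$, $\omega'$ and $\theta\in\Theta$.

The points $\omega^z$ and $\omega^{z^{(i)}}$ agree outside $J_i$ and are independent on $J_i$.
Writing $p_i$ for the average of $\one_E$ over the coins in $J_i$, we therefore get
\[
\sum_{i=1}^q2\int p_i(1-p_i)\dd\nu\le C_{2d}\,q^{1-4^{-d}}.
\]
Fix an $i$ with $\int p_i(1-p_i)\dd\nu\le\kappa\gamma/2$, and put $J=J_i$ and
$H=\{p_i\ge1-\kappa\}$. The set $H$ does not depend on $\xi_J$, and
\[
\nu(E\setminus H)=\int_{\{p_i<1-\kappa\}}p_i\dd\nu\le\frac\gamma2 .
\]
So $\nu(H)\ge\gamma/2$. At each point of $H$, we apply~\eqref{eq:grad} to $g$ as a polynomial in
$\xi_J$. This gives
\begin{equation}\label{eq:upper}
\int_H\sum_{j\in J}|\partial_jg|^2\dd\nu\le8d\e^2 .
\end{equation}

\smallskip\noindent\emph{The differences cannot be this small.}
Put
\[
v_j=\sum_{k\in\cF\colon j(k)=j}\alpha_k^2\,\one_{\{|\partial_j\zeta_k|\ge\alpha_k\}},
\qquad V=\sum_{j\in J}v_j .
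\]
The indicator with index $k$ depends only on the coins in $S_k$, and its mean is at least $2^{-d}$.
Hence $\cE V\ge2^{-d}W/(2q)$. By the first condition in~\eqref{eq:spread},
\[
\operatorname{Var}V\le\sum_{k,\ell\in\cF\colon S_k\cap S_\ell\ne\varnothing}\alpha_k^2\alpha_\ell^2
\le d\gamma^{C_0}W^2 .
\]
It follows that
\[
\int_HV\dd\nu\ge\bigl(2^{-d-2}\gamma q^{-1}-\sqrt d\,\gamma^{C_0/2}\bigr)W .
\]
On the other hand, $v_j\le w_j$ and $v_j\le\sigma_{\partial_jg}^2$. By the second condition
in~\eqref{eq:spread}, $v_j\le\beta^{-2}|\partial_jg|^2$ outside a set of $\nu$-measure at most
$\gamma^{C_0}$. Together with~\eqref{eq:upper}, this yields
\[
\int_HV\dd\nu\le\bigl(8d\gamma^{2C_0}+\gamma^{C_0}\bigr)W .
\]
Since $q\le2\gamma^{-C'}$ and $\gamma\le\frac12$, the last two estimates contradict each other when
$C_0$ is large enough.
\end{proof}

\subsection{Starting the proof of Theorem~\ref{thm:general}. The induction}
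We prove the following statement by induction on $s$.

\begin{proposition}\label{prop}
For $0\le s\le d$ there is a constant $A_s=A_s(d)\ge1$ such that, for every finite series $f$ of
order $s$, every $N\ge1$, and every $\psi\ge\max\{1,\Psi_f(A_sN)\}$,
\[
\nu\bigl\{|f|<(\delta e^{-N})^{A_s\psi}\sigma_f\bigr\}\le e^{-N}.
\]
\end{proposition}

For $s=0$, the series is a non-random trigonometric polynomial with at most $\psi$ terms, and
$\sigma_f\le\max|f|$. If $|f|<\e\sigma_f$ on a set of Lebesgue measure greater than $\delta e^{-N}$,
then~\ref{ss:turan} gives $1\le(Ce^N/\delta)^\psi\e$. For $\e=(\delta e^{-N})^{A_0\psi}$ with large
$A_0$, this is impossible.

Now let $s\ge1$, and suppose that the proposition holds for $s-1$. Put
\[
\gamma=e^{-3N},\qquad n=\lceil3\cdot2^dN\rceil,\qquad\eta=\gamma^{C_1},\qquad N'=C_2N .
\]
Then $(1-2^{-d})^n\le\gamma$. We take $C_1$ and $C_2$, depending only on $d$, so large that
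\begin{equation}\label{eq:param}
2^{d+1}\eta\le\gamma^{C_0},\qquad 2dn\eta\le\tfrac12,\qquad N'\ge2dn+1,\qquad
e^{-N'}\le\min\{\gamma^{C_0},16^{-dn}\gamma\}.
\end{equation}
Let $\beta=(\delta e^{-N'})^{A_{s-1}\psi}$, and require that $A_s\ge(A_{s-1}+1)C_2$. The induction
hypothesis then gives
\begin{equation}\label{eq:IH}
\nu\{|g|<\beta\sigma_g\}\le e^{-N'}
\end{equation}
for every finite series $g$ of order $s-1$ with $\Psi_g(\cdot)\le\Psi_f(\cdot+2dn+1)$. By
Lemma~\ref{lem:restr}, this applies to $g=f^x-f^{x'}$ whenever $x,x'\in\{\pm1\}^T$ and
$|T|\le2dn+1$.

Let $\cK=\{k\colon|S_k|=s\}$. For $k\in\cK$, put
$\alpha_k=\min_{j\in S_k}\|\partial_j\zeta_k\|_\infty>0$. We call $\alpha_k^2$ the \emph{weight}
of $k$. For finite sets of coins $T$ and $R$, define
\[
w_T(R)=\sum\bigl\{\alpha_k^2\colon k\in\cK,\ R\subset S_k,\ S_k\cap T=\varnothing\bigr\},
\qquad\tau=\min_{|T|\le2dn}w_T(\varnothing).
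\]
The number $\tau$ measures how far $f$ is from having order $s-1$ once $2dn$ coins are fixed. We
shall bound $|f|$ from below in two ways. The first bound is useful where $\sigma_f$ is much larger
than $\sqrt\tau$, and the second everywhere else.

\subsection{Lowering the order by fixing few coins}
We show that, \emph{outside a set of $\nu$-measure at most $2\gamma$,}
\begin{equation}\label{eq:B}
\beta\sigma_f\le|f|+2\sqrt{\tau/(\delta\gamma)} .
\end{equation}

\noindent\emph{Proof.} Let $T$ attain the minimum in the definition of $\tau$. For each $k\in\cK$
with $S_k\cap T=\varnothing$, replace $\zeta_k$ by its average over a coin $j\in S_k$ with
$\|\partial_j\zeta_k\|_\infty=\alpha_k$. This changes $\zeta_k$ by at most $\alpha_k$. Denote the new
series by $f_1$, and put $f_2=f-f_1$.

We have $\sigma_{f_2}^2\le\tau$ everywhere, so $\int|f_2|^2\dd\nu\le\tau/\delta$. Hence
$|f_2|\le\sqrt{\tau/(\delta\gamma)}$ outside a set of $\nu$-measure at most $\gamma$.

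Averaging creates no new non-zero coefficients $\widehat\zeta_k(U)$, so $\Psi_{f_1}\le\Psi_f$. Every
restriction $f_1^x$, $x\in\{\pm1\}^T$, has order $s-1$. Applying~\eqref{eq:IH} to these restrictions
and averaging over $x$, we get $\beta\sigma_{f_1}\le|f_1|$ outside a set of $\nu$-measure at most
$\gamma$. It remains to note that $\sigma_f\le\sigma_{f_1}+\sqrt\tau$ and $\beta\le1$.
\hfill$\Box$

\subsection{Heavy sets}\label{ss:heavy}
The second bound is
\begin{equation}\label{eq:A}
\nu\bigl\{|f|<\beta\gamma^{C_0}t\bigr\}\le2\gamma,\qquad\text{where } t=2^{-d}\sqrt{\tau\eta^d}.
\end{equation}
In proving it we may assume that $\tau>0$.

Call a set $R$ \emph{$T$-heavy} if $w_T(R)\ge\tau\eta^{|R|}$. Such a set is disjoint from $T$ and has
at most $s$ elements. The empty set is $T$-heavy whenever $|T|\le2dn$. Start with
$T_0=\varnothing$. For $i=1,\ldots,2n$, let $R_i$ be a $T_{i-1}$-heavy set of the largest
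cardinality, and put $T_i=T_{i-1}\cup R_i$. Finally, let $T=T_{2n}$.

The sets $R_i$ are pairwise disjoint, some of them may be empty, and $|T|\le2dn$. Either $n$ of them
have exactly $s$ elements, or $n$ of them have fewer than $s$ elements. We treat these cases in turn.

\subsection{Many heavy sets of full size}
Suppose that $|R_i|=s$ for all $i$ in a set $I$ with $|I|=n$. For $i\in I$, the indices $k$ with
$S_k=R_i$ have total weight at least $\tau\eta^d$. For each of them there are
$u,u'\in\{\pm1\}^{R_i}$ with $|\zeta_k(u)-\zeta_k(u')|\ge\alpha_k$. There are at most $4^d$ pairs
$u,u'$, so one pair $u_i,u_i'$ satisfies
\[
\sum_{k\colon S_k=R_i}|\zeta_k(u_i)-\zeta_k(u_i')|^2\ge t^2 .
\]

Call $x,x'\in\{\pm1\}^T$ \emph{separated} if, for some $i\in I$, they equal $u_i$ and $u_i'$ on
$R_i$. In this case $\sigma_{f^x-f^{x'}}\ge t$ everywhere. By~\eqref{eq:IH} and~\eqref{eq:param},
outside a set of $\nu$-measure at most $4^{|T|}e^{-N'}\le\gamma$ we have
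\[
|f^x-f^{x'}|\ge\beta t\qquad\text{for all separated }x,x'.
\]
At each point outside this set, the collection $\{x\colon|f^x|<\beta t/2\}$ contains no separated
pair. So, for every $i\in I$, one of the patterns $u_i,u_i'$ does not occur in it. The $R_i$ being
disjoint, the density of the collection in $\{\pm1\}^T$ is at most $(1-2^{-d})^n\le\gamma$.
Integrating, we get $\nu\{|f|<\beta t/2\}\le2\gamma$, which implies~\eqref{eq:A}.

\subsection{Many heavy sets of smaller size}
Now suppose that $|R_i|<s$ for all $i$ in a set $I$ with $|I|=n$. Fix $i\in I$, and put
$W_i=w_{T_{i-1}}(R_i)\ge\tau\eta^{|R_i|}$. Since $R_i$ has the largest cardinality,
\begin{equation}\label{eq:max}
w_{T_{i-1}}(R_i\cup\{j\})<\tau\eta^{|R_i|+1}\le\eta W_i\qquad\text{for all }j\notin T_i .
\end{equation}
We discard from the sum $W_i$ the indices $k$ for which $S_k$ meets $T\setminus T_i$.
By~\eqref{eq:max} and~\eqref{eq:param}, the remaining indices have total weight at least
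$(1-|T|\eta)W_i\ge W_i/2$. They satisfy $S_k\cap T=R_i$.

For each remaining $k$, choose $j(k)\in S_k\setminus T$. This is possible because $|R_i|<s$. There is
a pattern $u\in\{\pm1\}^{R_i}$ with $\|\partial_{j(k)}\zeta_k^u\|_\infty\ge\alpha_k$. There are at
most $2^d$ patterns, so one of them, say $u_i$, serves a set $\cF_i$ of indices of total weight
\[
W\ge2^{-d-1}W_i\ge t^2 .
\]

Let $x\in\{\pm1\}^T$ equal $u_i$ on $R_i$. We apply Lemma~\ref{lem:spread} to $g=f^x$ and
$\cF=\cF_i$. The first condition in~\eqref{eq:spread} follows from~\eqref{eq:max}, because
$\eta W_i\le2^{d+1}\eta W\le\gamma^{C_0}W$. The second follows from~\eqref{eq:IH}: if $j\notin T$,
then $\partial_jf^x$ is a difference of two restrictions of $f$ that fix the coins in $T\cup\{j\}$,
and if $j\in T$, it vanishes. Thus
\[
\nu\bigl\{|f^x|<\beta\gamma^{C_0}t\bigr\}\le\gamma .
\]
The proportion of those $x$ that differ from $u_i$ on $R_i$ for every $i\in I$ is at most
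$(1-2^{-d})^n\le\gamma$. (It is zero if one of these $R_i$ is empty.) Averaging over $x$, we
get~\eqref{eq:A} in this case too.

\subsection{End of the proof of~\eqref{eq:gen1}}
Outside a set of $\nu$-measure at most $4\gamma\le e^{-N}$, we have both~\eqref{eq:B} and,
by~\eqref{eq:A}, $\sqrt\tau\le\beta^{-1}\gamma^{-C}|f|$. There
\[
\sigma_f\le3\beta^{-2}\delta^{-1}\gamma^{-C-1}|f|\le(\delta e^{-N})^{-A_s\psi}|f|,
\]
provided that $A_s$ is large enough in terms of $A_{s-1}$ and $d$. This proves
Proposition~\ref{prop}.

Now let $f$ and $N$ be as in Theorem~\ref{thm:general}. We may assume that $\Psi_f(N)<\infty$.
Apply the proposition to the partial sums $f_\ell$ of $f$, with $s=d$ and $\psi=\Psi_f(A_dN)$. By
Lemma~\ref{lem:Psi}, $1\le\psi\le C\Psi_f(N)$. The partial sums converge to $f$ in measure, hence
almost everywhere along a subsequence, and $\sigma_{f_\ell}\to\sigma_f$. The inequality that defines
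the set in~\eqref{eq:gen1} is strict, so Fatou's lemma gives~\eqref{eq:gen1}. \hfill$\Box$

\subsection{Subtracting a random constant}
Let $E$ be the set in~\eqref{eq:gen2}. For $h\in\bT$, put
\[
g_h(\omega,\theta)=f(\omega,\theta+h)-f(\omega,\theta),\qquad\Theta_h=\Theta\cap(\Theta-h).
\]
The series $g_h$ has coefficients $(e(kh)-1)\zeta_k$. So it has order $d$, and
$\Psi_{g_h}\le\Psi_f$.

Let $0<u<1$ and $G_\omega=\{h\colon\sigma_{g_h}(\omega)<u\sigma_f^*(\omega)\}$. For every $k\ne0$ and
every measurable $G\subset\bT$, we have $\int_G|e(kh)-1|^2\dd h\ge c\,m(G)^3$. Integrating
$\sigma_{g_h}^2$ over $G_\omega$, we find that $m(G_\omega)\le Cu$.

Consider the triples $(\omega,\theta,h)$ for which both $(\omega,\theta)$ and $(\omega,\theta+h)$ lie
in $E$. By Cauchy--Schwarz, their measure is at least $\mu(E)^2$. Those with $h\in G_\omega$ or
$m(\Theta_h)<u$ have measure at most $Cu$. All the others satisfy
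\[
\theta\in\Theta_h,\qquad|g_h(\omega,\theta)|<2\e u^{-1}\sigma_{g_h}(\omega).
\]
Suppose that $2\e u^{-1}\le(ue^{-3N})^{C\Psi_f(3N)}$, with $C$ from~\eqref{eq:gen1}. Then we can
apply~\eqref{eq:gen1} to $g_h$, with $\Theta_h$ and $3N$ in place of $\Theta$ and $N$. It bounds the
measure of the remaining triples by $e^{-3N}\int_\bT m(\Theta_h)\dd h=e^{-3N}\delta^2$. Thus
\[
\mu(E)^2\le Cu+e^{-3N}\delta^2\le e^{-2N}\delta^2
\]
for $u=c\,\delta^2e^{-2N}$ with small $c$. By Lemma~\ref{lem:Psi}(a), the assumption on $\e$ holds
once the constant in Theorem~\ref{thm:general} is increased. This completes the proof of
Theorem~\ref{thm:general}. \hfill$\Box$

\subsection{Deduction of Theorem~\ref{thm:main} and the corollaries}
For a non-zero series~\eqref{eq:f}, we have $\sigma_f\equiv\|f\|_2$ and $\Psi_f\le\Psi$.
Apply~\eqref{eq:gen1} with $\Theta=\bT$ and $N=L$. The exceptional set has measure at most
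$e^{-d}\mu(E)<\frac12\mu(E)$, and so
\[
\int_E|f|^2\dd\mu\ge\tfrac12\,\mu(E)\,e^{-2CL\Psi(L)}\|f\|_2^2 .
\]
This proves Theorem~\ref{thm:main}.

Let $\Phi$ be either of the functions in Corollary~\ref{cor:general}, and put $B=p\,\Psi_f(p+d)$.
Take $\Theta=\bT$ and $N=M(p+d)$ with $M\in\bN$. Theorem~\ref{thm:general} and
Lemma~\ref{lem:Psi}(a) give $\mu\{\Phi>CM^{d+1}B\}\le e^{-Mp}$. Hence
\[
\|\Phi\|_p\le CB\sum_{M\ge0}(M+1)^{d+1}e^{-M},
\]
which is Corollary~\ref{cor:general}.

If $\|f\|_2=1$, then $\|\log^+|f|\|_p\le Cp$ by Chebyshev's inequality. Corollary~\ref{cor:main} now
follows from parts (b) and (c) of Lemma~\ref{lem:Psi}. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:range} on the range of random Taylor series}

We follow the scheme of~\cite[Section~3]{NNS}. Put
\[
s(r)^2=\sum_{k\ge1}|\zeta_k|^2r^{2k},\qquad
I(r,b)=\int_\bT\log|F(re(\theta))-b|\dd m(\theta).
\]
Almost surely, $s(r)\to\infty$ as $r\to1$.

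For $M>0$, let $A_{r,M}$ be the event that $I(r,b)<\log s(r)-M$ for some $b\in\bC$. The function
$b\mapsto I(r,b)$ is upper semicontinuous, so $b$ may be taken from a fixed countable dense set. On
$A_{r,M}$, let $b(\omega)$ be the first suitable element of that set, and put $b(\omega)=0$
elsewhere. Apply Corollary~\ref{cor:general} with $p=1$ to $f=F(re(\theta))$. We get
\[
M\,\cP(A_{r,M})\le\int_Q\log^+\frac{s(r)}{|f-b|}\dd\mu\le C\,\Psi(d+1).
\]
The right-hand side does not depend on $r$, and it is finite by Lemma~\ref{lem:Psi}(a).

Suppose that, for a given $\omega$, the sum in the theorem converges for some $b$. By Jensen's
formula, $I(r,b)$ stays bounded above as $r\to1$. Then $\omega\in A_{1-1/\ell,\,M}$ for all large
integers $\ell$. By Fatou's lemma, such $\omega$ lie in an event of probability at most
$C\Psi(d+1)/M$. Letting $M\to\infty$ finishes the proof. The remark on orthogonal coefficients is
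Lemma~\ref{lem:Psi}(b). \hfill$\Box$

\section{Two examples}

\subsection{Proof of Theorem~\ref{thm:sharp}}
The upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:Psi}(a). For the lower bound
we adapt the example from~\cite[Section~4]{NNS}.

Choose a set $T$ with $|T|\le L/2$ that contains $M=\Psi(L/2)$ members of $\cH$. Label these members
by $0,\ldots,M-1$. Put $a_k=(-1)^k\binom{M-1}{k}$ for these labels, and $a_k=0$ for all others. Let
\[
\delta=e^{-L/2},\qquad E=\{\xi_j=1\text{ for all }j\in T\}\times[-\delta/2,\delta/2].
\]
Then $e^{-L}\le\mu(E)\le e^{-L/2}$ and $\|f\|_2\ge1$. On $E$ we have
$|f|=|1-e(\theta)|^{M-1}\le(\pi\delta)^{M-1}$. Therefore
\[
\log D_\cH(e^{-L})\ge\frac L2+(M-1)(L-2\log\pi)\ge\frac{ML}2\ge cL\Psi(L),
\]
where the last step uses Lemma~\ref{lem:Psi}(a).

If $\cH$ consists of all $d$-element sets, the signs are pairwise independent and
$\Psi(n)=\binom nd$ for integer $n$. So the power $d+1$ cannot be lowered. \hfill$\Box$

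\subsection{Proof of Theorem~\ref{thm:nonlocal}}
In this section all constants are numerical. Call a random vector \emph{subgaussian} if it
obeys~\eqref{eq:Kh} with a numerical constant $K$. Mixtures of such vectors are subgaussian, and so
are concatenations of independent symmetric ones. Shifting the frequencies does not change $|f|$. It
is therefore enough to construct, for each large $n$, one finite block of signs with the required
properties, and to place independent blocks one after another.

\smallskip\noindent\emph{Signs that make a polynomial small on an arc.}
The construction is a random form of noise shaping, in the spirit of~\cite{Gunturk, ALS}. Put
$r=1-n^{-2}$, $M=n^4$, and
\[
H(z)=\Bigl(\frac{1-z}{1-rz}\Bigr)^n=\sum_{i\ge0}h_iz^i .
\]
On the unit circle, $|H|\le(2/(1+r))^n\le e^{1/n}$. Since $h_0=1$, this gives
$\sum_{i\ge1}h_i^2\le3/n$.

We define $y_0,\ldots,y_M$ successively. Let $u_k=\sum_{i=1}^kh_iy_{k-i}$. If $|u_k|\le1$, let
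$y_k=\pm1-u_k$ with conditional probabilities $(1\pm u_k)/2$. Otherwise let $y_k=0$. The $y_k$ are
martingale differences, and $|y_k|\le2$. By Azuma's inequality, $\cP\{|u_k|>1\}\le2e^{-n/24}$. So the
event $G$ that $|u_k|\le1$ for all $k\le M$ has probability at least $\frac12$.

Put $U_k=y_k+u_k$. On $G$, these variables are signs. The vector $U$ is the image of $y$ under a
linear map of norm at most $\max|H|\le2$. By Azuma's inequality it is subgaussian, and it remains so
after conditioning on $G$.

Let $\rho=1-n^{-2}/6$ and $z=\rho e(\theta)$ with $|\theta|\le n^{-2}/40$. Then $|1-z|\le n^{-2}/3$
and $|1-rz|\ge n^{-2}$, so $|H(z)|\le3^{-n}$. The polynomial $\sum_{k\le M}U_kz^k$ is a partial sum of
the Taylor series of $H(z)\sum_{k\le M}y_kz^k$, whose coefficients have $\ell^2$-norm at most
$4\sqrt{M+1}$. Hence, for large $n$,
\begin{equation}\label{eq:small}
\Bigl|\sum_{k=0}^MU_k\rho^ke(k\theta)\Bigr|
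\le\frac{2\cdot3^{-n}}{1-\rho}+\frac{4\sqrt{M+1}\,\rho^M}{\sqrt{1-\rho^2}}\le e^{-n}.
\end{equation}
From now on, $U$ denotes this vector conditioned on $G$ and multiplied by an independent random
sign. It is a symmetric subgaussian vector of signs, and it still satisfies~\eqref{eq:small}.

\smallskip\noindent\emph{Removing the correlations.}
The covariance matrix of $U$ is $I+B$, where $B$ has zero diagonal and operator norm at most $C$. For
a small constant $\lambda>0$, put
\[
\Gamma_{k\ell}=\delta_{k\ell}-\sin\bigl(\tfrac\pi2\lambda B_{k\ell}\bigr).
\]
The operator norm is submultiplicative under entrywise products. So
$\|\Gamma-I\|\le\sinh(\frac\pi2\lambda\|B\|)\le\frac12$. Let $g$ be a centred Gaussian vector with
covariance $\Gamma$, and let $U_k'=\operatorname{sgn}g_k$. For $k\ne\ell$,
\[
\cE U_k'U_\ell'=\tfrac2\pi\arcsin\Gamma_{k\ell}=-\lambda B_{k\ell}.
\]

The vector $U'$ is subgaussian. Indeed, write $g=g'+g''$ with independent Gaussian summands whose
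covariances are $\Gamma-\frac12I$ and $\frac12I$. Given $g'$, the signs $U_k'$ are independent, with
means $\varphi(g_k')$ for a fixed odd Lipschitz function $\varphi$. For real $c_k$, we apply
Hoeffding's inequality to $\sum c_k(U_k'-\varphi(g_k'))$, and the Gaussian concentration inequality
to $\sum c_k\varphi(g_k')$.

Finally, let $X=U$ with probability $\lambda/(1+\lambda)$, and $X=U'$ otherwise. The vector $X$ is
symmetric and subgaussian. Its coordinates are uncorrelated symmetric signs, and so they are pairwise
independent. Let $f_n$ be the polynomial $\sum_{k\le M}X_k\rho^ke(k\theta)$ divided by its norm,
which is at least $1$. By~\eqref{eq:small},
\[
\mu\{|f_n|\le e^{-n}\}\ge\frac{\lambda}{1+\lambda}\cdot\frac1{20n^2}.
\]
This completes the proof. \hfill$\Box$

\end{document}
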